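\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\title{A greedy proof for a hypergraph bipartite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $t\ge 2$, the triple system $K_{2,t}^{(3)}$ is obtained from $t$ disjoint pairs and two further vertices $a,b$ by extending each pair once by $a$ and once by $b$. Ergemlidze, Jiang and Methuku proved that $\ex(n,K_{2,t}^{(3)})\le(15t\log t+40t)n^2$. Brada\v{c}, Gishboliner, Janzer and Sudakov later removed the logarithm by a weighted form of dependent random choice. We show, with a single greedy coloring of the triples, that
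\[
\ex(n,K_{2,t}^{(3)})\le \Bigl(2t-\frac53\Bigr)\binom n2 .
\]
The proof takes half a page and quotes no other result. The coefficient is less than three times the one in the lower bound of Mubayi and Verstra\"ete.
\end{abstract}

\section{Introduction}

By an \emph{$r$-graph} we mean a family of $r$-element subsets, called edges, of a finite vertex set. The \emph{Tur\'an number} $\ex(n,F)$ of an $r$-graph $F$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$. This note concerns the following analogue of the graph $K_{2,t}$.

\begin{definition}
Let $r\ge3$ and $t\ge2$. Take pairwise disjoint $(r-1)$-sets $Y_1,\dots,Y_t$ and two distinct vertices $a,b$ outside them. The $r$-graph $K_{2,t}^{(r)}$ has the $2t$ edges $Y_i\cup\{a\}$ and $Y_i\cup\{b\}$, where $1\le i\le t$.
\end{definition}

The case $t=2$, $r=3$ goes back to a problem of Erd\H{o}s \cite{Erdos} on hypergraphs in which disjoint pairs of edges have distinct unions. F\"uredi \cite{Furedi} proved that $\ex(n,K_{2,2}^{(3)})<3.5\binom n2$ and gave a construction with $\binom n2$ triples for infinitely many $n$. The upper bound was lowered by Mubayi and Verstra\"ete \cite{MV} and by Pikhurko and Verstra\"ete \cite{PV}. Recent preprints settle the problem of Erd\H{o}s: Huang, Ma and Yang \cite{HMY} treat $r\ge4$ and large $n$, and Zhang \cite{Zhang} shows that $\ex(n,K_{2,2}^{(3)})\le\binom n2$.

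General $t$ was first considered by Mubayi and Verstra\"ete \cite{MV}. They asked how fast the limit $g(t):=\lim_{n\to\infty}\ex(n,K_{2,t}^{(3)})/\binom n2$ grows, and showed that
\begin{equation}\label{eq:MV}
\frac{2t-1}{3}\le g(t)\le t^4 .
\end{equation}
Ergemlidze, Jiang and Methuku \cite{EJM} determined the exponent, $g(t)=t^{1+o(1)}$, by proving that for all $t\ge2$,
\begin{equation}\label{eq:EJM}
\ex(n,K_{2,t}^{(3)})\le(15t\log t+40t)n^2 .
\end{equation}
Their proof passes to a $3$-partite subgraph and then applies an edge-deletion procedure to the vertex links in about $\log t$ rounds.

The simplest earlier proof of \eqref{eq:EJM} that we know is due to Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS}. They obtain $\ex(n,K_{2,t}^{(3)})=O(tn^2)$, and hence $g(t)=\Theta(t)$, as a case of a much more general theorem. Even in this case their argument singles out a pair of largest codegree in each triple and weights pairs by the reciprocals of their codegrees. It then estimates a second moment from below by the Cauchy--Schwarz inequality, and from above by vertex covers of the common links.

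We give a direct proof that needs none of these steps and yields a small explicit constant.

\begin{thm}\label{mainthm}
For all integers $t\ge2$ and $n\ge1$,
\[
\ex(n,K_{2,t}^{(3)})\le (t-1)\,n(n-1)+\frac13\binom n2=\Bigl(2t-\frac53\Bigr)\binom n2 .
\]
\end{thm}

The right-hand side is less than $tn^2$, so Theorem \ref{mainthm} implies \eqref{eq:EJM} for every $n$ and $t$. Together with \eqref{eq:MV} it gives $\frac{2t-1}{3}\le g(t)<2t-1$.

Two ingredients of the proof are familiar. The first is to charge triples to pairs of vertices $a,b$, using that the common link of $a$ and $b$ has no matching of size $t$. This underlies the earlier proofs; see for instance \cite{MV,EJM,BGJS}, and the fractional charging for $t=2$ in \cite{Zhang}. The second is the standard observation that greedy coloring of a graph from lists as long as the degrees can fail at a vertex only when all of its neighbors are already colored. This is the starting point of the theory of degree-choosability of Borodin \cite{Borodin} and of Erd\H{o}s, Rubin and Taylor \cite{ERT}. What we add is a choice of colors and lists under which the two fit together.

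\medskip

\textbf{Notation.} We identify a hypergraph $H$ with its edge set, and write $xyz$ for the triple $\{x,y,z\}$. Two edges of an $r$-graph are \emph{neighbors} if they have exactly $r-1$ vertices in common.

\section{Proof of Theorem \ref{mainthm}: coloring the triples}\label{sec:proof}

Let $H$ be a $K_{2,t}^{(3)}$-free $3$-graph on $n$ vertices. Our \emph{colors} are the $n(n-1)$ ordered pairs of distinct vertices.

\begin{definition}
The color $(a,b)$ is \emph{admissible} for an edge $e\in H$ if $a\in e$, $b\notin e$ and $(e\setminus\{a\})\cup\{b\}\in H$.
\end{definition}

Each neighbor of $e$ is obtained from $e$ by exchanging one vertex $a$ for one vertex $b$, and it determines $(a,b)$. Therefore
\begin{equation}\label{eq:key}
\text{every edge has exactly as many admissible colors as neighbors.}
\end{equation}

Go through the edges of $H$ in any order. Give each edge an admissible color that has not yet been given to any of its neighbors. If there is no such color, leave the edge uncolored.

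\begin{claim}\label{colored}
Each color is given to at most $t-1$ edges.
\end{claim}

\begin{proof}
Suppose that $t$ edges receive the color $(a,b)$. By admissibility they have the form $ax_1y_1,\dots,ax_ty_t$, where $b\notin\{x_i,y_i\}$ and $bx_iy_i\in H$ for each $i$. Neighbors never receive the same color, so any two of these $t$ edges meet only in $a$. Hence the pairs $\{x_i,y_i\}$ are pairwise disjoint, and the edges $ax_iy_i,\,bx_iy_i$ form a copy of $K_{2,t}^{(3)}$, a contradiction.
\end{proof}

\begin{claim}\label{uncolored}
No two uncolored edges are neighbors.
\end{claim}

\begin{proof}
Let $e$ be an uncolored edge with $d$ neighbors. By \eqref{eq:key} it has $d$ admissible colors, and each of them was given to a neighbor of $e$. An edge receives at most one color, so all $d$ neighbors of $e$ are colored.
\end{proof}

By Claim \ref{colored}, at most $(t-1)n(n-1)$ edges are colored. By Claim \ref{uncolored}, each pair of vertices lies in at most one uncolored edge, so at most $\frac13\binom n2$ edges are uncolored. Adding the two bounds proves Theorem \ref{mainthm}. \qed

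\section{Concluding remarks}

The same coloring works in every uniformity. The order of magnitude $O_r(tn^{r-1})$ in the next statement is due to Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS}, who also showed that it is attained when $r$ is even.

\begin{prop}
For all $n\ge r\ge3$ and $t\ge2$,
\[
\ex(n,K_{2,t}^{(r)})\le\Bigl((r-1)^2(t-1)+\frac1r\Bigr)\binom n{r-1}.
\]
\end{prop}

\begin{proof}
Color a $K_{2,t}^{(r)}$-free $r$-graph on $n$ vertices as in Section \ref{sec:proof}. Statement \eqref{eq:key} and Claim \ref{uncolored} hold with the same proofs. Thus each $(r-1)$-set lies in at most one uncolored edge, and at most $\frac1r\binom n{r-1}$ edges are uncolored.

Fix a color $(a,b)$, and let $F$ consist of the sets $e\setminus\{a\}$ for the edges $e$ of this color. The members of $F$ avoid $a$ and $b$, and no $t$ of them are pairwise disjoint. So the union of a maximal matching of $F$ has at most $(r-1)(t-1)$ vertices and meets every member of $F$.

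A vertex $w\notin\{a,b\}$ lies in $\binom{n-3}{r-3}$ sets of size $r-2$ that avoid $a$ and $b$. A member of $F$ through $w$ contains $r-2$ of these sets. No such set lies in two members, since neighbors never share a color. Hence $w$ lies in at most $\frac1{r-2}\binom{n-3}{r-3}$ members of $F$, and
\[
\abs{F}\le\frac{(r-1)(t-1)}{r-2}\binom{n-3}{r-3}.
\]
Now sum over the $n(n-1)$ colors and use
\[
n(n-1)\binom{n-3}{r-3}\le n(n-1)\binom{n-2}{r-3}=(r-1)(r-2)\binom n{r-1}. \qedhere
\]
\end{proof}

Theorem \ref{mainthm} is not sharp. For $t=2$ it gives $g(2)\le\frac73$, whereas $g(2)=1$ by \cite{Furedi,Zhang}. This value equals the lower bound in \eqref{eq:MV}, which suggests the following question.

\begin{question}
Is $g(t)=\frac{2t-1}{3}$ for every $t\ge2$?
\end{question}

\end{document}
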